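\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{open}{Open Problem}
\newcounter{alg}
\newenvironment{algbox}[1]{\begin{tcolorbox}[colback=white,colframe=black,arc=0pt,boxrule=1pt]\refstepcounter{alg}\textbf{Algorithm \thealg:} #1\par\smallskip\hrule\smallskip}{\end{tcolorbox}}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\lp}{lp}
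\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Var}{Var}
\newcommand{\pivot}{\textnormal{\textsc{Pivot}}}
\newcommand{\modified}{\textnormal{\textsc{ModifiedPivot}}}
\newcommand{\repaired}{\textnormal{\textsc{RepairedPivot}}}
\newcommand{\round}{\textnormal{\textsc{PartiteRound}}}

\title{Bipartite and Multipartite Correlation Clustering\\ Beyond the Metric LP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider correlation clustering on complete multipartite graphs. The objects come in several types, every pair of objects of different types is labeled ``similar'' or ``dissimilar'', and we seek a partition that contradicts as few labels as possible. With two types this is bipartite correlation clustering, also called bicluster editing.

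Chawla, Makarychev, Schramm and Yaroslavtsev [STOC'15] gave a 3-approximation and proved that the metric LP has integrality gap 3. The ratio for complete graphs has since dropped below 1.4, but the multipartite ratio has stayed at 3, even for two types.

We give a deterministic polynomial-time $(5/3+\eps)$-approximation for any number of types. It builds on the idea, due to Behnezhad, Charikar, Cohen-Addad, Ghafari and Ma, of repairing a pivot's cluster by expelling and absorbing a limited number of vertices. We show that a constant number of such repair rounds approximately separates the dual of the cluster LP on multipartite graphs. We then round this LP within a factor of $5/3$. No part of the proof is computer-assisted.
\end{abstract}

\section{Introduction}

Many clustering tasks compare objects of different types, such as genes with experimental conditions, users with products, or documents with words. Multipartite correlation clustering models these tasks. The input is a set $V$ of $n$ vertices divided into \emph{parts}. Two vertices in different parts form an \emph{edge}, which is either \emph{positive} or \emph{negative}. Two vertices in the same part form a \emph{neutral pair}, which has no label. The cost of a clustering of $V$ is its number of \emph{mistakes}: positive edges between clusters and negative edges inside clusters. The number of clusters is free, and $\opt$ denotes the minimum cost.

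Our subject is how well $\opt$ can be approximated in polynomial time.

\subsection*{Background on Correlation Clustering}

If all parts are singletons, we get the problem on complete graphs studied by Bansal, Blum and Chawla \cite{BBC}, which is APX-hard \cite{CGW}. There the \pivot{} algorithm of Ailon, Charikar and Newman \cite{ACN} gives a 3-approximation, and rounding the metric LP gives 2.06 \cite{CMSY}. Stronger relaxations led to $1.994+\eps$ \cite{CLN} and $1.73+\eps$ \cite{CLLN}. Cao, Cohen-Addad, Lee, Li, Newman and Vogl \cite{CCLLNV} then introduced the exponential-size \emph{cluster LP}, from which Garc\'ia-Soriano and Schohn \cite{GS} recently obtained $1.3865+\eps$.

Unlabeled pairs can make the problem much harder. If an arbitrary set of pairs is unlabeled, the problem is equivalent to multicut \cite{DEFI}, and the Unique Games Conjecture excludes every constant factor \cite{CKKRS}. It then also excludes approximating the cluster LP, whose integrality gap is at most 2 on all graphs (see \cite{GS}).

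\subsection*{Multipartite Correlation Clustering and the 3-Approximation Barrier}

For two parts, Amit \cite{Amit} gave an 11-approximation, and Ailon, Avigdor-Elgrabli, Liberty and van Zuylen \cite{AALZ} gave a 4-approximation. Chawla, Makarychev, Schramm and Yaroslavtsev \cite{CMSY} reached 3 for any number of parts. They also showed that the metric LP has integrality gap 3 on bipartite graphs, so no better rounding of that LP exists.

The methods developed later for complete graphs have been carried to other variants, including pseudometric weights \cite{FLL} and hard constraints \cite{CX}. To our knowledge, however, the bound of \cite{CMSY} has not been improved.

\begin{open}\label{open}
Does correlation clustering on complete multipartite graphs, or even on complete bipartite graphs, admit a polynomial-time $(3-\Omega(1))$-approximation?
\end{open}

\subsection*{Our Contribution}

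We answer Open Problem~\ref{open} affirmatively, with a ratio below 2.

\begin{tcolorbox}[colback=black!6,colframe=black,arc=0pt,boxrule=1pt]
\begin{theorem}[\textbf{Multipartite Graphs}]\label{thm:main}
For every $\eps\in(0,1)$, correlation clustering on complete multipartite graphs has a deterministic $(5/3+\eps)$-approximation algorithm with running time $n^{O(1/\eps^2)}$. The number of parts is arbitrary.
\end{theorem}
\end{tcolorbox}

The proof has two components: a rounding of the multipartite cluster LP with ratio $5/3$ (Theorem~\ref{thm:round}), and an approximation scheme for that LP (Theorem~\ref{thm:lp}). For the special case of complete graphs, the ratio of \cite{GS} remains better.

\section{Our Techniques}

This section is informal. It explains the two obstacles that neutral pairs create and where our tools come from.

Our starting point is the \modified{} algorithm of Behnezhad, Charikar, Cohen-Addad, Ghafari and Ma \cite{BCCGM}, designed for dynamic correlation clustering on complete graphs. It treats the positive neighborhood of a pivot as a draft of a cluster. It expels members that fit badly, absorbs outsiders that fit well, and caps the number of moves so that they barely interact. Its analysis charges triangles fractionally and non-locally. We use capped repairs to solve the cluster LP, and non-local charges to round it.

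\paragraph{Problem 1: A Pivot Cannot See Its Own Part.}
As in \cite{GS}, we solve the cluster LP through its dual. Vertices have prices, some unknown set $S$ has price above $(1+\eps)\cost(S)$, and we must find a set whose price exceeds its cost. We can therefore afford an error of $\eps\cost(S)$. On complete graphs, \cite{GS} use the following dichotomy. If $\cost(S)\ll|S|^2$, then $S$ is close to a neighborhood. Otherwise, an error of a small multiple of $|S|^2$ is affordable.

This dichotomy fails on bipartite graphs. Let $S$ have sides of sizes $s_1\ll s_2$, let no positive edge leave $S$, and let a tenth of the edges at each vertex inside $S$ be negative. Then $\cost(S)=s_1s_2/10=o(|S|^2)$, yet every neighborhood differs from $S$ in $\Omega(|S|)$ vertices.

\paragraph{Fixing Problem 1: Repairing the Draft in Capped Rounds.}
We postpone the pivot's part. Outside that part, the neighborhood of a suitable pivot differs from $S$ in only $d\le 2\cost(S)/|S|$ vertices. So we need just $d$ repairs, and can afford an error of order $\eps|S|$ on each. We make them in $k=O(1/\eps^2)$ rounds, with at most $\lceil d/k\rceil$ moves per round, and estimate the gain of a move from a constant-size sample of $S$. As in \cite{BCCGM}, the cap limits the interaction between moves. Here it also limits the damage from badly estimated vertices. Finally we choose the vertices in the pivot's part. They do not interact with each other, so this last step is exact.

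Enumerating samples, and replacing an unknown solution one block at a time, are techniques from dense approximation schemes \cite{AKK,GGR}. The cap turns their additive error into an error relative to $\cost(S)$.

\paragraph{Problem 2: Neutral Pairs Have No Budget.}
An LP solution gives each pair a length in $[0,1]$. Following \cite{CLLN,CCLLNV}, we take the better of a cluster-based and a pivot-based rounding. For a ratio of $5/3$, the pivot-based rounding may spend $5/6$ on a positive edge of length $1/3$, and nothing on a negative edge of length 1. A neutral pair has no budget at any length.

Now let $uw$ be a neutral pair of length $2/3$, and let $rw$ be positive of length $1/3$. Should $u$ and $w$ join each other's clusters? If $ru$ is also positive of length $1/3$, refusing cuts both edges and exceeds their budgets. If $ru$ is negative of length 1, joining exceeds the budget instead. So the usual analysis, one triple at a time, cannot succeed.

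\paragraph{Fixing Problem 2: Moving Charge Between Triples.}
Sample an LP cluster containing $r$. In the first triple above, the events that it misses $u$ and that it misses $w$ are disjoint, and each has probability $1/3$. At most three such events can be pairwise disjoint. So if $r$ has many neighbors in one part, many pairs of them are close, and those triples have budget to spare. We move charge between these triples in amounts that add up to a variance. Covariance constraints were used for complete graphs in \cite{CCLLNV}, and explicit sums of variances in \cite{GS}. We use one variance for each vertex and each part, so that only triples with a neutral pair exchange charge.

\paragraph{The Final Analysis.}
The pivot always takes its positive neighbors at distance below $3/8$. It takes vertices of its own part up to a random radius; a separate rule for neutral pairs already appears in \cite{CMSY}. To handle triangles of three positive edges, it also takes slightly longer positive edges when the radius falls in the middle fifth of its range. What remains is a short list of elementary inequalities.

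\section{The \round{} Algorithm}\label{sec:alg}

Write $E=E^+\cup E^-$ for the edges, $V(v)$ for the part containing $v$, and $N(v)$ for the positive neighbors of $v$. For $S\subseteq V$, let
\[
\cost(S)=|\{e\in E^-: e\subseteq S\}|+\tfrac12\,|\{e\in E^+:|e\cap S|=1\}|.
\]
The cost of a clustering is the sum of the costs of its clusters. The cluster LP \cite{CCLLNV} has a variable for each nonempty $S\subseteq V$:
\[
\text{minimize }\ \val(z)=\sum_S\cost(S)\,z_S\qquad\text{subject to }\ \sum_{S\ni v}z_S=1\ \ (v\in V),\quad z\ge0.
\]
Its optimum $\lp$ is at most $\opt$. In this section and the next, fix a feasible $z$, given by listing its support. The \emph{length} of a pair is $x_{uv}=1-\sum_{S\ni u,v}z_S$. The sets containing exactly one of $u,v$ have total weight $2x_{uv}$, so
\begin{equation}\label{eq:val}
\val(z)=\sum_{e\in E^+}x_e+\sum_{e\in E^-}(1-x_e).
\end{equation}

Define
\[
b(x)=\frac{10x^2}{1+x},\qquad q(x)=\min\Big\{1,\max\Big\{0,\,7x-\frac{27}{8}\Big\}\Big\},\qquad I=\Big[\frac25,\frac35\Big].
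\]
Algorithm~\ref{alg:round} uses the following notions.
\begin{itemize}
\item \emph{Edge classes.} A positive edge is \emph{short} if $x_e<3/8$, \emph{medium} if $3/8\le x_e<3/7$, and \emph{long} otherwise.
\item \emph{Active pairs.} Let $\theta\in[0,1]$. Short edges are always active. Medium edges are active when $\theta\in I$. Long and negative edges are never active. A neutral pair $uv$ is active when $\theta>q(x_{uv})$.
\item \emph{Pivot clusters.} If $U$ is the set of unclustered vertices and $w\in U$, then $C(w,\theta)$ consists of $w$ and all $u\in U\setminus\{w\}$ for which $uw$ is active.
\item \emph{Budgets.} Each edge has two nonnegative budgets:
\[
B^1_e=\frac{2x_e}{1+x_e},\quad B^2_e=b(x_e)\quad(e\in E^+);\qquad
B^1_e=\frac{1-x_e}{1+x_e},\quad B^2_e=5-b(x_e)\quad(e\in E^-).
\]
\item \emph{Excess.} A set $C$ \emph{violates} $e$ if $e$ is positive and $|e\cap C|=1$, or $e$ is negative and $e\subseteq C$. For $i\in\{1,2\}$, put
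\[
\ex^i(e,C)=\one[C\text{ violates }e]-B^i_e\,\one[e\cap C\ne\emptyset].
\]
\end{itemize}

\begin{algbox}{The \round{} algorithm.}\label{alg:round}
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item For $i=1,2$, set $U\gets V$ and $\mathcal C_i\gets\emptyset$, and repeat the following while $U\neq\emptyset$.
\begin{enumerate}[itemsep=1pt]
\item If $i=1$, the \emph{candidates} are the nonempty sets $S\cap U$ with $z_S>0$.\\
If $i=2$, they are the sets $C(w,\theta)$ with $w\in U$ and $\theta\in[0,1]$.
\item Choose a candidate $C$ of minimum \emph{total excess} $\sum_{e\in E,\,e\subseteq U}\ex^i(e,C)$.
\item Add $C$ to $\mathcal C_i$ and set $U\gets U\setminus C$.
\end{enumerate}
\item Return the cheaper of $\mathcal C_1$ and $\mathcal C_2$.
\end{enumerate}
\end{algbox}

\begin{observation}\label{obs:time}
Algorithm~\ref{alg:round} returns a partition of $V$ in time polynomial in $n$ and the encoding length of $z$.
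\end{observation}
\begin{proof}
Candidates are nonempty subsets of $U$, and every vertex of $U$ lies in one. So each run partitions $V$ within $n$ iterations. For fixed $w$, the set $C(w,\theta)$ can change only at $2/5$, $3/5$ and the values $q(x_{uw})$. Hence the candidates can be listed in polynomial time.
\end{proof}

\section{Analysis of \round{}}\label{sec:analysis}

This section proves the rounding guarantee.

\begin{theorem}\label{thm:round}
For every feasible $z$, \round{} returns a clustering of cost at most $\frac53\val(z)$.
\end{theorem}

\begin{remark}
Thus the cluster LP has integrality gap at most $5/3$ on complete multipartite graphs. The gap is at least $4/3$ already on complete graphs \cite{CCLLNV}. We do not claim that $5/3$ is tight.
\end{remark}

Section~\ref{sec:background} recalls the budget framework, and Section~\ref{sec:scheme} defines our charges. Sections~\ref{sec:total} and~\ref{sec:load} prove their two properties.

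\subsection{Background on Charging Edge Budgets}\label{sec:background}

The next two lemmas restate the framework of \cite{CLLN,CCLLNV}. Choosing clusters greedily rather than at random is in the style of van Zuylen and Williamson \cite{ZW}.

\begin{lemma}\label{lem:budget}
If every iteration of both runs has a candidate of nonpositive total excess, then Algorithm~\ref{alg:round} returns a clustering of cost at most $\frac53\val(z)$.
\end{lemma}
\begin{proof}
An edge contributes to the total excess of a chosen cluster only in the first iteration that removes one of its endpoints. It then contributes $\one[e\text{ is a mistake of }\mathcal C_i]-B^i_e$. Hence $\mathcal C_i$ costs at most $\sum_eB^i_e$. The quantity $5B^1_e+B^2_e$ equals $10x_e$ for positive edges and $10(1-x_e)$ for negative edges. By \eqref{eq:val}, the cheaper clustering costs at most $\frac16\sum_e(5B_e^1+B_e^2)=\frac53\val(z)$.
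\end{proof}

\begin{lemma}\label{lem:first}
Every iteration of the first run has a candidate of nonpositive total excess.
\end{lemma}
\begin{proof}
Let $e\subseteq U$ be an edge. The sets meeting $e$ have total weight $1+x_e$. Those violating $e$ have weight $2x_e$ if $e$ is positive and $1-x_e$ if it is negative. So $\sum_Sz_S\ex^1(e,S\cap U)=0$. Sum this over $e$, and note that sets disjoint from $U$ contribute zero.
\end{proof}

For a vertex $r$, let $S_r$ be the random set that equals $S\ni r$ with probability $z_S$. Then $\Pr[u\notin S_r]=x_{ru}$. Put $m_r(u,w)=\Pr[u\notin S_r\text{ and }w\notin S_r]$. Since $1-x_{uw}\ge\Pr[u,w\in S_r]$, inclusion--exclusion gives
\begin{equation}\label{eq:m}
0\le m_r(u,w)\le\min\{x_{ru},x_{rw}\},\qquad x_{uw}\le x_{ru}+x_{rw}-m_r(u,w).
\end{equation}
In particular, lengths satisfy the triangle inequality.

\subsection{Our Charging Scheme for Algorithm~\ref{alg:round}}\label{sec:scheme}

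Fix an iteration of the second run. All vertices in the rest of Section~\ref{sec:analysis} belong to the current set $U$. Let $\theta$ be uniform in $[0,1]$. For a pivot $w$ and an edge $e$, put
\[
\ex_w(e)=\E_\theta\big[\ex^2(e,C(w,\theta))\big].
\]
Our goal is to prove $\sum_{w,e}\ex_w(e)\le0$.

\begin{definition}
Let $h_e=x_e$ for short edges, $h_e=1/10$ for medium edges, and $h_e=0$ for all other edges. If $e=ru$ with $u\in V(w)$, where $u=w$ is allowed, the \emph{charge} of $(w,e)$ is
\[
y_w(e)=30\,h_{ru}h_{rw}\big(m_r(u,w)-x_{ru}x_{rw}\big).
\]
If $e$ has no endpoint in $V(w)$, then $y_w(e)=0$. The \emph{load} of $(w,e)$ is $\ex_w(e)+y_w(e)$. The load of a set $T$ of three vertices is the sum of the loads of $(w,T\setminus\{w\})$ over those $w\in T$ for which $T\setminus\{w\}$ is an edge.
\end{definition}

An edge has at most one endpoint in $V(w)$, so the charge is well defined. It may be negative.

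\subsection{The Total Charge Is Nonnegative}\label{sec:total}

\begin{lemma}\label{lem:total}
$\sum_{w,e}y_w(e)\ge0$.
\end{lemma}
\begin{proof}
Group the terms by the vertex $r$ and the part $Q\neq V(r)$ containing $u$ and $w$. Each group sums to
\[
30\sum_{u,w\in Q\cap U}h_{ru}h_{rw}\big(m_r(u,w)-x_{ru}x_{rw}\big)=30\,\Var\Big(\sum_{u\in Q\cap U}h_{ru}\one[u\notin S_r]\Big)\ge0.\qedhere
\]
\end{proof}

\subsection{No Edge or Triple Is Overloaded}\label{sec:load}

\begin{lemma}\label{lem:load}
Every $(w,e)$ with $w\in e$ has nonpositive load, and so does every triple.
\end{lemma}

We first record some properties of the budgets. Let $\beta(t)=5-b(1-t)=5t(3-2t)/(2-t)$, so that a negative edge has budget $\beta(1-x_e)$.

\begin{observation}\label{obs:b}
On $[0,1]$, the function $b$ is increasing and convex, with $b''\le20$. Moreover:
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item For $x=\frac38-\delta\in[0,\frac38]$, we have $b(x)\ge\frac{80}{11}x^2$, $\,b(x)\ge1-5\delta$, and $b'(x)\le5$.
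\item For $x=\frac38+\delta\in[\frac38,1]$, we have $b(x)\ge\frac{45}{44}+\frac{14}3\delta$. Hence $\ex^2(e,C)\le0$ for every medium or long edge $e$ and every $C$.
\item The function $\beta$ is increasing and concave, with $\beta(0)=0$, $\beta(\frac17)=\frac{95}{91}$ and $\beta(\frac12)=\frac{10}3$.
\end{enumerate}
\end{observation}
\begin{proof}
We have $b(x)=10(x-1+\frac1{1+x})$, so $b'(x)=10-10/(1+x)^2$ and $b''(x)=20/(1+x)^3$. The linear bounds come from the tangent at $3/8$, where $b=\frac{45}{44}$ and $b'=\frac{570}{121}\in(\frac{14}3,5)$. The quadratic bound uses $1+x\le\frac{11}8$. Part (c) follows by substitution.
\end{proof}

\begin{claim}\label{cl:endpoint}
If $w\in e$, then $(w,e)$ has nonpositive load.
\end{claim}
\begin{proof}
Let $x=x_e$. The charge is $30h_e^2x(1-x)$. If $e$ is short, it is never violated, and the load is $30x^3(1-x)-b(x)\le(\frac{225}{32}-\frac{80}{11})x^2\le0$. If $e$ is medium, the load is at most $\frac45-1+\frac3{40}<0$. If $e$ is long, the load is $1-b(x)<0$. If $e$ is negative, it is never violated and its charge is zero.
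\end{proof}

A triple inside one part has load zero. Every other triple has either no neutral pair or exactly one.

\subsubsection{Load Analysis for Triples with No Neutral Pair}

\begin{claim}\label{cl:labeled}
A triple with no neutral pair has nonpositive load.
\end{claim}
\begin{proof}
All its charges are zero. Fix $\theta$ and add up, over the three pivots, the excess of the opposite edge.

If all three edges are active, none is violated. If at most one is active, no pivot takes both other vertices, so no negative edge is violated. Nor is an active edge violated, since the opposite pivot takes neither endpoint. The remaining edges are medium or long. In both cases the sum is nonpositive.

Suppose now that $e_1,e_2$ are active and $e_3$ is not. Let their lengths be $x_1,x_2,x_3$. Then each pivot's cluster meets the opposite edge. The edges $e_1,e_2$ are violated, and $e_3$ is violated exactly when it is negative.
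\begin{itemize}
\item \emph{$e_3$ is negative.} Put $s=x_1+x_2<1$. By $x_3\le s$ and convexity, the sum is
\[
b(x_3)-b(x_1)-b(x_2)-2\le b(s)-2b(s/2)-2=\frac{10s^2}{(1+s)(2+s)}-2\le\frac{10}6-2<0.
\]
\item \emph{$e_3$ is long.} Since $x_1+x_2\ge x_3\ge\frac37$, the sum is at most $2-b(\frac37)-2b(\frac3{14})=2-\frac{243}{119}<0$.
\item \emph{$e_3$ is medium.} Then $\theta\notin I$, so $e_1$ and $e_2$ are short.
\end{itemize}
Thus the sum is nonpositive for every $\theta$, unless the triple has two short edges and one medium edge. In such a triple, each pivot's cluster always meets the opposite edge. There are two violations when $\theta\notin I$ and none when $\theta\in I$. So its load is
\[
\tfrac85-b(x_1)-b(x_2)-b(x_3)\le\tfrac85-2b(\tfrac3{16})-b(\tfrac38)=\tfrac85-\tfrac{45}{76}-\tfrac{45}{44}<0.\qedhere
\]
\end{proof}

\subsubsection{Load Analysis for Triples with One Neutral Pair}

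Let the triple be $\{r,u,w\}$ with $uw$ neutral, and let $L$ be its load. Let $e_1=rw$ and $e_2=ru$ have lengths $x_1$ and $x_2$. Write
\[
x_0=x_{uw},\quad b_i=b(x_i),\quad m=m_r(u,w),\quad q=q(x_0),\quad p=1-q.
\]
The definition of $q$ gives
\begin{equation}\label{eq:q}
q>0\ \Longrightarrow\ x_0\ge\tfrac58-\tfrac p7,\qquad\qquad p>0\ \Longrightarrow\ x_0\le\tfrac58-\tfrac p7.
\end{equation}
Let $A_0,A_1,A_2$ be the events that $uw,e_1,e_2$ are active, so $\Pr[A_0]=p$. The pivot $w$ takes $r$ on $A_1$ and takes $u$ on $A_0$. Therefore
\begin{equation}\label{eq:ex}
\ex_w(e_2)=-B^2_{e_2}\Pr[A_0\cup A_1]+\begin{cases}\Pr[A_0\sd A_1]&\text{if }e_2\in E^+,\\ \Pr[A_0\cap A_1]&\text{if }e_2\in E^-.\end{cases}
\end{equation}
The formula for $\ex_u(e_1)$ is symmetric, and
\begin{equation}\label{eq:L}
L=\ex_w(e_2)+\ex_u(e_1)+60\,h_{e_1}h_{e_2}(m-x_1x_2).
\end{equation}
For medium edges we need two more quantities:
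\begin{equation}\label{eq:jc}
j=\Pr[A_0\text{ and }\theta\in I]=\min\{\tfrac15,\max\{0,\tfrac35-q\}\},\qquad c=\Pr[A_0\text{ or }\theta\in I]=p+\tfrac15-j.
\end{equation}
If $q\le\frac12$, then $j\ge\frac1{10}$ and $c\ge\frac35$. If $q\ge\frac12$, then $c=\min\{\frac35,\frac65-q\}$.

The next four claims cover all classes of $e_1$ and $e_2$, up to symmetry.

\begin{claim}\label{cl:zero}
If $e_2$ is long or negative, then $L\le0$.
\end{claim}
\begin{proof}
The charge is zero and $A_2$ never occurs. If $e_1$ is also long or negative, then no negative edge is violated, and Observation~\ref{obs:b}(b) gives $L\le0$. It also gives $L\le 0$ if $e_1$ is medium and $e_2$ is long. If $e_1$ is short and $e_2$ is long, then $L=q-b_2+p(1-b_1)\le1-b_2<0$. Two cases remain, both with $e_2$ negative.

\emph{Case 1: $e_1$ is short.} Write $x_1=\frac38-\delta$. By \eqref{eq:ex}, $L=p(2-b_1)-\beta(1-x_2)$, so we may assume $p>0$. The triangle inequality and \eqref{eq:q} give $1-x_2\ge\delta+\frac p7\ge p(\delta+\frac17)$. We have $\beta(\delta+\frac17)\ge1+5\delta$ at $\delta=0$, and also at $\delta=\frac38$, where the left side exceeds $\beta(\frac12)$. By concavity the same holds for all $\delta\in[0,\frac38]$. Using concavity again,
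\[
\beta(1-x_2)\ge p\,\beta(\delta+\tfrac17)\ge p(1+5\delta)\ge p(2-b_1).
\]

\emph{Case 2: $e_1$ is medium.} Write $x_1=\frac38+\delta$, where $0\le\delta<\frac3{56}$. Since $c\ge p$,
\[
L=j-c\,\beta(1-x_2)+p(1-b_1)\le j-p\big(b_1-1+\beta(1-x_2)\big).
\]
If $p\le\frac25$, then $j=0$ and we are done. Otherwise $j\le p-\frac25$, and \eqref{eq:q} gives $1-x_2\ge\frac p7-\delta$. This last number lies in $(0,\frac17]$, where $\beta(t)\ge7t$. Hence $b_1-1+\beta(1-x_2)\ge\frac{14}3\delta+\frac{14}3(\frac p7-\delta)=\frac23p$, and
\[
L\le p-\tfrac25-\tfrac23p^2\le\tfrac38-\tfrac25<0.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:ss}
If both edges are short, then $L\le0$.
\end{claim}
\begin{proof}
For $x_1,x_2\in[0,\frac38]$, put $s=x_1+x_2$, $P=x_1x_2$ and $\Psi=\frac12(b_1+b_2)+30P^2$. By \eqref{eq:ex} and \eqref{eq:L}, $L/2=q-\Psi+30Pm$. So we must show that $\Psi-30Pm\ge q$.

We first prove that
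\begin{equation}\label{eq:psi}
\Psi-30P(s-\tfrac58)\ge1\qquad\text{whenever }s\ge\tfrac58.
\end{equation}
Fix $s\in[\frac58,\frac34]$. Then $P\ge\frac38(s-\frac38)\ge\frac3{32}$, and the first inequality is tight when one length equals $\frac38$. Also $\frac12(b_1+b_2)=5(s-2)+5(2+s)/(1+s+P)$. So the derivative of the left side of \eqref{eq:psi} with respect to $P$ is
\[
30\Big(2P-s+\frac58\Big)-\frac{5(2+s)}{(1+s+P)^2}\ \ge\ 30\Big(\frac{11}{32}-\frac s4\Big)-\frac{55/4}{(55/32)^2}\ \ge\ \frac{75}{16}-\frac{256}{55}\ >\ 0.
\]
We may therefore assume that the lengths are $\frac38$ and some $x\in[\frac14,\frac38]$. The left side of \eqref{eq:psi} becomes
\[
\tfrac{45}{88}+\tfrac12b(x)+\tfrac{45}{16}x-\tfrac{225}{32}x^2.
\]
This is concave because $b''\le20$. Its values at the endpoints are $\frac{45}{88}+\frac14+\frac{135}{512}>1$ and $\frac{45}{44}+\frac{135}{2048}>1$. This proves \eqref{eq:psi}.

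Suppose $q>0$. By \eqref{eq:m} and \eqref{eq:q}, $0\le m\le s-\frac58+\frac p7$. Note that $30P\le7$. If $s\ge\frac58$, then \eqref{eq:psi} gives $\Psi-30Pm\ge1-30P\cdot\frac p7\ge q$. If $s<\frac58$, increase the lengths within $[0,\frac38]$ until their sum is $\frac58$, at which point $\Psi\ge1$ by \eqref{eq:psi}. Each partial derivative of $\Psi$ is at most $\frac52+60(\frac38)^3<7$. So at the original lengths,
\[
\Psi-30Pm\ge1-7(\tfrac58-s)-7m\ge1-p=q.
\]

Finally suppose $q=0$, and assume $x_1\le x_2$. Since $m\le x_1$,
\[
30P(m-P)\le30x_1^2x_2(1-x_2)\le\tfrac{225}{32}x_1^2\le b_1\le\tfrac12(b_1+b_2),
\]
which says that $\Psi-30Pm\ge0$.
\end{proof}

\begin{claim}\label{cl:sm}
If $e_1$ is short and $e_2$ is medium, then $L\le0$.
\end{claim}
\begin{proof}
Write $x=x_1$ and $x_2=\frac38+\delta$. By \eqref{eq:ex}--\eqref{eq:jc},
\[
L=(q-b_2)+(c-j-c\,b_1)+6x(m-xx_2)=\tfrac65-2j-b_2-c\,b_1+6x(m-xx_2).
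\]
We use the bounds $b_1\ge7x^2$ and $b_2\ge1+4\delta$. If $q\le\frac12$, then $j\ge\frac1{10}$, $c\ge\frac35$ and $m\le x$, so $L\le-\frac{21}5x^2+\frac{15}4x^2\le0$.

Let $q>\frac12$, and put $\xi=(4q+3)/28\in[\frac5{28},\frac14]$. By \eqref{eq:q}, $x_0\ge\frac38+\xi$. So \eqref{eq:m} gives $0\le m\le x+\delta-\xi$. Using $6x(1-x)\le\frac32$, we get
\[
L\le f(x)-\tfrac52\delta,\qquad\text{where}\quad f(t)=\tfrac15+(\tfrac{15}4-7c)t^2-6\xi t.
\]
On $[0,\xi]$ we have $f'\ge-\frac9{40}-\frac32>-\frac52$, because $c\le\frac35$. So if $x<\xi$, then $\delta\ge\xi-x$ implies $L\le f(\xi)$. It thus suffices to show that $f\le0$ on $[\xi,\frac38]$. On this interval $f$ is convex or decreasing, depending on the sign of $\frac{15}4-7c$. So we only need to check the two endpoints. For this, view $c=\min\{\frac35,\frac65-q\}$ and $\xi$ as functions of $q\in[\frac12,1]$. The first is concave and the second is affine.
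\begin{itemize}
\item We have $f(\xi)=\frac15-(\frac94+7c)\xi^2$. The product $(\frac94+7c)\xi^2$ is log-concave in $q$, so it is smallest at $q=\frac12$ or $q=1$. Its values there are $\frac{645}{3136}$ and $\frac{73}{320}$, and both exceed $\frac15$.
\item We have $f(\frac38)=\frac15+\frac9{64}(\frac{15}4-7c)-\frac94\xi$, which is convex in $q$. At $q=\frac12$ it is less than $\frac15-\frac{45}{112}<0$. At $q=1$ it equals $-\frac{41}{1280}$.\qedhere
\end{itemize}
\end{proof}

\begin{claim}\label{cl:mm}
If both edges are medium, then $L\le0$.
\end{claim}
\begin{proof}
By \eqref{eq:ex}--\eqref{eq:jc},
\[
L=-2j-c\,(b_1+b_2-2)+\tfrac35(m-x_1x_2).
\]
The quantity $m-x_1x_2$ is a covariance of two indicators, so it is at most $\frac14$. If $q\le\frac12$, this gives $L\le-\frac15+\frac3{20}<0$.

Let $q>\frac12$, and put $\delta=x_1+x_2-\frac34\ge0$. Then $b_1+b_2-2\ge\frac1{22}+4\delta$ and $(1-x_1)(1-x_2)\ge\frac{25}{64}-\frac58\delta$. By \eqref{eq:m} and \eqref{eq:q},
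\[
m-x_1x_2\le1-x_0-(1-x_1)(1-x_2)\le\tfrac p7-\tfrac1{64}+\tfrac58\delta.
\]
Since $c\ge\frac15$, the resulting coefficient $\frac38-4c$ of $\delta$ is negative. Hence
\[
L\le-2j-\tfrac c{22}+\tfrac35\big(\tfrac p7-\tfrac1{64}\big).
\]
The right side is affine in $q$ on $[\frac12,\frac35]$ and on $[\frac35,1]$. At $q=\frac12$ it is less than $-\frac15+\frac3{70}<0$. At $q=\frac35$ it equals $\frac35(\frac2{35}-\frac1{64}-\frac1{22})<0$. At $q=1$ it is negative because $p=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:load}]
Claim~\ref{cl:endpoint} handles $w\in e$. Claim~\ref{cl:labeled} handles triples that meet three parts, and Claims~\ref{cl:zero}--\ref{cl:mm} handle those that meet two. The remaining triples have load zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Consider an iteration of the second run. Each $(w,e)$ either has $w\in e$ or belongs to exactly one triple. So the sum of all loads is nonpositive by Lemma~\ref{lem:load}. Subtracting the total charge and using Lemma~\ref{lem:total} gives $\sum_{w,e}\ex_w(e)\le0$. Hence some $C(w,\theta)$ has nonpositive total excess. Lemmas~\ref{lem:first} and~\ref{lem:budget} finish the proof.
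\end{proof}

\section{Implementation in Polynomial Time}\label{sec:lp}

It remains to compute a good solution $z$ with small support.

\begin{theorem}\label{thm:lp}
Let $1/\eps$ be a positive integer. On complete multipartite graphs, a feasible solution $z$ of the cluster LP with $\val(z)\le(1+\eps)\lp+\eps$ can be computed deterministically in time $n^{O(1/\eps^2)}$.
\end{theorem}

\paragraph{Background on dual separation.}
The dual of the cluster LP assigns a \emph{price} $\pi_v\in\mathbb R$ to each vertex. Writing $\pi(S)=\sum_{v\in S}\pi_v$, it maximizes $\pi(V)$ subject to $\pi(S)\le\cost(S)$ for all $S$. We use the following standard form of the ellipsoid method.

\begin{lemma}[{\cite[Chapter~6]{GLS}}]\label{lem:ellipsoid}
There is a deterministic procedure that, given $n$ and $\varphi$, runs in time polynomial in $n$ and $\varphi$ and adaptively queries points of $\mathbb Q^n$, with the following guarantee. If each query is answered by a linear inequality of encoding length at most $\varphi$ that the queried point violates, then the answers have no common solution.
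\end{lemma}

Fix prices $\pi$. Let $\sigma_{uv}$ be $1$ for positive edges, $-1$ for negative edges, and $0$ when $V(u)=V(v)$, including when $u=v$. Put $a_v=\pi_v-|N(v)|/2$. The \emph{profit} of a set $T$ is
\[
F(T)=\pi(T)-\cost(T)=\sum_{v\in T}a_v+\sum_{\{u,v\}\subseteq T}\sigma_{uv}.
\]
A violated dual constraint is a set of positive profit.

\paragraph{Separating by repairing a pivot's cluster.}
Algorithm~\ref{alg:repair} searches for such a set. In round $j$ it moves $d_j$ vertices of a block $W_j$ into or out of the draft $T$. The set $L_j$ holds the vertices whose membership will be decided later. Their influence is estimated from the sample $u_1,\dots,u_t$.

\begin{algbox}{The \repaired{} algorithm.}\label{alg:repair}
\textbf{Parameters:} $k=4/\eps^2$, $\,t=1600/\eps^2$, and a fixed order of $V$.

\smallskip
If some $a_v>0$, return $\{v\}$. Otherwise, try every choice of the following:
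\begin{itemize}[itemsep=0pt,topsep=2pt]
\item a pivot $w\in V$, a size $s\in\{1,\dots,n\}$, and a sequence $u_1,\dots,u_t\in V$;
\item a partition of $W=V\setminus V(w)$ into consecutive, possibly empty, blocks $W_1,\dots,W_k$;
\item integers $d_j\in\{0,\dots,|W_j|\}$ for $j=1,\dots,k$.
\end{itemize}
For each choice:
\begin{enumerate}[leftmargin=*,itemsep=2pt,topsep=2pt]
\item Set $T\gets N(w)$. Let $L_j=V(w)\cup W_{j+1}\cup\dots\cup W_k$ for $0\le j\le k$.
\item For $j=1,\dots,k$, give each $v\in W_j$ the score
\[
\hat g_v=-\sigma_{wv}\Big(a_v+\sum_{u\in T\setminus L_j}\sigma_{uv}+\frac st\sum_{i:\,u_i\in L_j}\sigma_{u_iv}\Big).
\]
Let $Y_j$ consist of $d_j$ vertices of $W_j$ with the highest scores, and set $T\gets T\sd Y_j$.
\item Add to $T$ all $v\in V(w)$ with $a_v+\sum_{u\in T}\sigma_{uv}>0$.
\item If $F(T)>0$, return $T$.
\end{enumerate}
If no choice succeeds, report failure.
\end{algbox}

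There are $n^{O(k+t)}=n^{O(1/\eps^2)}$ choices. Each takes time polynomial in $n$, $1/\eps$ and the encoding length of $\pi$.

\begin{lemma}\label{lem:repair}
If some set $S$ has $\pi(S)>(1+\eps)\cost(S)$, then Algorithm~\ref{alg:repair} returns a set of positive profit.
\end{lemma}
\begin{proof}
Since $F(\{v\})=a_v$, we may assume that all $a_v\le0$. Let $s=|S|$ and $K=\cost(S)$. Then $S\neq\emptyset$ and
\begin{equation}\label{eq:K}
\eps K<F(S)\le s^2/2.
\end{equation}
We exhibit a choice for which the final set has profit at least $F(S)-\eps K$.

For $u\in S$, let $\err(u)=|N(u)\sd(S\setminus V(u))|$ be the number of edges at $u$ that $S$ violates. Then $\sum_{u\in S}\err(u)=2K$. Choose the pivot $w\in S$ minimizing $\err$. Put $X=N(w)\sd(S\cap W)$ and $d=|X|=\err(w)$. By averaging and \eqref{eq:K},
\begin{equation}\label{eq:d}
d\le 2K/s,\qquad d^2\le 4K^2/s^2\le 2K/\eps.
\end{equation}
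Choose the blocks so that each $X_j=X\cap W_j$ has at most $\lceil d/k\rceil$ elements, and set $d_j=|X_j|$.

It remains to choose the sample. For a scalar or vector function $\phi$ on $S$, let
\[
\dev(\phi)=\frac st\sum_{i=1}^t\phi(u_i)-\sum_{u\in S}\phi(u).
\]
For $v\in W_j$, let $\eta_v=\dev\big(u\mapsto-\one[u\in L_j]\,\sigma_{wv}\sigma_{uv}\big)$. This will be the error in the score of $v$. It does not depend on the sets $Y_1,\dots,Y_k$.

\begin{claim}\label{cl:sample}
There are $u_1,\dots,u_t\in S$ such that every $Y\subseteq W$ with $|Y\cap W_j|=d_j$ for all $j$ satisfies $\sum_{v\in Y}|\eta_v|\le\eps K/4$.
\end{claim}
\begin{proof}
Draw the $u_i$ independently and uniformly from $S$. Then $\dev(\phi)$ has mean zero, and
\begin{equation}\label{eq:dev}
\big(\E\|\dev(\phi)\|_2\big)^2\le\E\|\dev(\phi)\|_2^2\le\frac st\sum_{u\in S}\|\phi(u)\|_2^2.
\end{equation}
For $u\in S$, let $D_u=\{v\in W\setminus V(u):\sigma_{uv}\ne\sigma_{wv}\}$. If $v\in D_u$, then $S$ violates one of the edges $uv$ and $wv$. So $|D_u|\le\err(u)+d$, and $\sum_{u\in S}|D_u|\le4K$. For all $u\in S$ and $v\in W$,
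\begin{equation}\label{eq:split}
-\sigma_{wv}\sigma_{uv}=-1+\one[u\in V(v)]+2\cdot\one[v\in D_u].
\end{equation}

To handle the first two terms, let $\psi_j(u)$ be the vector with a coordinate $\one[u\in L_j\cap Q]$ for each part $Q$. It has norm at most 1. Put
\[
\alpha_j=\big|\dev(u\mapsto\one[u\in L_j])\big|+\|\dev(\psi_j)\|_2.
\]
By \eqref{eq:dev}, $\E\alpha_j\le2s/\sqrt t$.

To handle the third term, let $\Gamma(u)\in\{0,1\}^W$ have coordinate $\one[u\in L_j]\,\one[v\in D_u]$ at each $v\in W_j$, and put $\gamma=\dev(\Gamma)$. Since $\|\Gamma(u)\|_2^2\le|D_u|$, inequality \eqref{eq:dev} gives $\E\|\gamma\|_2\le\sqrt{4Ks/t}$.

By \eqref{eq:split}, $|\eta_v|\le\alpha_j+2|\gamma_v|$ for $v\in W_j$. Every $Y$ as in the claim has $d$ elements, so Cauchy--Schwarz gives
\[
\sum_{v\in Y}|\eta_v|\le\sum_jd_j\alpha_j+2\sqrt d\,\|\gamma\|_2.
\]
The right side does not depend on $Y$. Since $ds\le2K$, its expectation is at most $(4+2\sqrt8)K/\sqrt t\le10K/\sqrt t=\eps K/4$. Some sample achieves this bound.
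\end{proof}

Fix such a sample. Let $T_0=N(w)$, let $T_j$ be the set $T$ after round $j$, and define
\[
H_j=(T_j\setminus L_j)\cup(S\cap L_j),\qquad G_j=(T_{j-1}\setminus L_j)\cup(S\cap L_j).
\]
Then $H_0=S$ and $H_k=T_k\cup(S\cap V(w))$. The block $W_j$ is untouched before round $j$, so $G_j\cap W_j=N(w)\cap W_j$. It follows that
\[
H_{j-1}=G_j\sd X_j,\qquad H_j=G_j\sd Y_j.
\]

Flipping $v\in W_j$ changes the indicator of $v$ in $G_j$ by $-\sigma_{wv}$. So it changes the profit by $g_v=-\sigma_{wv}(a_v+\sum_{u\in G_j}\sigma_{uv})$, and we have $\hat g_v-g_v=\eta_v$. Since $F$ is quadratic, every $Z\subseteq W_j$ satisfies
\[
F(G_j\sd Z)=F(G_j)+\sum_{v\in Z}g_v+\sum_{\{u,v\}\subseteq Z}\sigma_{wu}\sigma_{wv}\sigma_{uv}.
\]
For $|Z|=d_j$, the last sum has absolute value at most $\binom{d_j}2\le\frac{d_jd}{2k}$. The choice of $Y_j$ ensures that $\sum_{v\in Y_j}\hat g_v\ge\sum_{v\in X_j}\hat g_v$. Therefore
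\[
F(H_j)\ge F(H_{j-1})-\sum_{v\in X_j}|\eta_v|-\sum_{v\in Y_j}|\eta_v|-\frac{d_jd}k.
\]
Sum over $j$, apply Claim~\ref{cl:sample} to $X$ and to $\bigcup_jY_j$, and use \eqref{eq:d}:
\[
F(H_k)\ge F(S)-\frac{\eps K}2-\frac{d^2}k\ge F(S)-\eps K>0.
\]
Finally, $\sigma$ vanishes inside $V(w)$, so Step 3 maximizes $F(T_k\cup Z)$ over all $Z\subseteq V(w)$. Its result has profit at least $F(H_k)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
For each $\tau\in\{\eps,2\eps,\dots,n^2\}$, run the procedure of Lemma~\ref{lem:ellipsoid} and answer a query $\pi$ as follows. If $\pi(V)<\tau$, answer with the inequality $\pi(V)\ge\tau$. Otherwise run Algorithm~\ref{alg:repair}. If it returns $T$, answer with $\pi(T)\le\cost(T)$. If it fails, abandon this value of $\tau$. All answers have encoding length polynomial in $n$ and $\log(1/\eps)$.

Let $\mathcal F$ consist of the singletons and all sets returned in these runs. Let $z$ be an optimal solution of the cluster LP restricted to $\mathcal F$. The singletons make this restricted LP feasible, and the total time is $n^{O(1/\eps^2)}$.

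To bound $\val(z)$, let $\tau$ be the least multiple of $\eps$ that exceeds $(1+\eps)\lp$. Then $\tau\le(1+\eps)\lp+\eps\le n^2$. Let $z^*$ be optimal for the full LP. Any $\pi$ with $\pi(V)\ge\tau$ satisfies
\[
\sum_Sz^*_S\,\pi(S)=\pi(V)>(1+\eps)\sum_Sz^*_S\cost(S),
\]
so the hypothesis of Lemma~\ref{lem:repair} holds. Hence the run for $\tau$ is not abandoned. By Lemma~\ref{lem:ellipsoid}, no $\pi$ has both $\pi(V)\ge\tau$ and $\pi(T)\le\cost(T)$ for all $T\in\mathcal F$. Duality for the restricted LP gives $\val(z)<\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:lp} with accuracy $\eps'=1/\lceil4/\eps\rceil$, and run \round{} on the resulting solution. By Observation~\ref{obs:time}, the total time is $n^{O(1/\eps^2)}$. By Theorem~\ref{thm:round}, the clustering costs at most $\frac53\big((1+\eps')\opt+\eps'\big)$. If $\opt=0$, this is less than 1, so the cost is zero. Otherwise $\opt\ge1$, and the cost is at most $\frac53(1+2\eps')\opt\le(\frac53+\eps)\opt$.
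\end{proof}

\end{document}
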